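# The exact worst-case rate of flexible CG

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flexible conjugate gradient method (FCG) allows a preconditioner to be applied only to a relative accuracy $\mu$. We determine its worst-case convergence rate $\rho$, with full orthogonalization, for every $\mu<1$ and every condition number $\kappa$ of the preconditioned matrix. The rate solves a scalar equation comparing a geometric and an arithmetic mean. After $m$ steps the relative error is at most $4\rho^m$, and there are problems on which it equals $\rho^m$. We also show that a fixed number of isolated eigenvalues changes only the constant in this bound.

## 1. Introduction

The flexible conjugate gradient method [1, 5, 10] solves $Ax=b$, with $A\in\mathbb R^{N\times N}$ symmetric positive definite (SPD), when the preconditioner changes from step to step. This happens whenever an SPD preconditioner $M$ is applied by an inner iteration, for example in Krylov-based multigrid cycles [11].

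With exact inner solves, the error decays at the rate $(\sqrt\kappa-1)/(\sqrt\kappa+1)$, where $\kappa$ bounds the condition number of $M^{-1}A$. What replaces this rate when the solves are inexact? The question goes back to Golub and Ye [5] and Notay [10], and to our knowledge the sharp answer has remained unknown. We give it here for the untruncated method in Figure 1. Our only assumption on the inner solver is that

$$\|z_j-M^{-1}r_j\|_M\le\mu\,\|M^{-1}r_j\|_M \tag{1.1}$$

for all $j$, with a fixed $0<\mu<1$.

Write $\langle g\rangle$ for the mean of a function $g$ over $[-\pi,\pi]$, and $\mathcal G(g)=\exp\langle\log g\rangle$ for its geometric mean. For $0\le\xi<1$, let

$$P_\xi(\omega)=\frac{1-\xi^2}{1-2\xi\cos\omega+\xi^2},\qquad \Phi(\xi)=\max\left\{\frac{\mathcal G(g)}{\langle g\rangle}:\ P_\xi\le g\le\kappa P_\xi\right\}. \tag{1.2}$$

The maximizer is a constant clipped to the range $[P_\xi,\kappa P_\xi]$. We define $\rho=\rho(\kappa,\mu)$ as the solution, which turns out to be unique, of

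$$\Phi(\rho)=1-\mu^2 . \tag{1.3}$$

Our main result is that the errors $e_m=x-x_m$ satisfy

$$\|e_m\|_A\le\frac{2\,\|e_0\|_A}{U_m(y)-U_{m-1}(y)}\le4\rho^m\|e_0\|_A,\qquad y=\frac{\rho+\rho^{-1}}2, \tag{1.4}$$

where $U_m$ is the Chebyshev polynomial of the second kind. Conversely, for every $m$ there is a system of size $m+1$ with $\|e_j\|_A=\rho^j\|e_0\|_A$ for all $j\le m$. Thus (1.4) gives the worst case to within a factor $4$, simultaneously in $\kappa$, $\mu$ and $m$.

The number of iterations per digit is governed by $\sigma=(1+\rho)/(1-\rho)$, which would equal $\sqrt\kappa$ for exact solves. There are two regimes as $\kappa\to\infty$.

- Regime 1: If $\mu\ll\kappa^{-1/4}$, then $\sigma/\sqrt\kappa\to1$, and inexactness costs nothing to leading order.
- Regime 2: If $\mu\gg\kappa^{-1/4}$, then $\sigma$ has the order $\kappa\mu^2/(1-\mu^2)$. For fixed $\mu$ this is the order of steepest descent.

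Table 1 shows the transition, for which we obtain a closed formula.

**Table 1.** Worst-case slowdown of FCG relative to exact preconditioning, in the limit $\kappa\to\infty$ (Proposition 3.8).

| $\mu\kappa^{1/4}$ | 0 | 0.051 | 0.306 | 0.588 | 1.388 | 2.766 |
|---|---|---|---|---|---|---|
| $\sigma/\sqrt\kappa$ | 1 | 1.1 | 1.5 | 2 | 4 | 10 |

Section 2 reviews earlier work and a related analysis of flexible GMRES. Section 3 proves (1.4) and its consequences, and section 4 constructs the worst case. Two examples follow in section 5, and conclusions in section 6.

### Notation

Arithmetic is exact, and $\|\cdot\|$ is the Euclidean norm. We put $E_j=\|e_j\|_A^2$ and $c=1-\mu^2$. A *symbol* is a real, even, continuous, $2\pi$-periodic function $f$, with coefficients $\hat f_k=\langle f\cos k\omega\rangle$. The maximum in (1.2) is over symbols. On positive symbols, $\mathcal G$ is multiplicative and $\mathcal G(f)\le\langle f\rangle$.

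The Poisson kernel $P_\xi$ has coefficients $\xi^{|k|}$ and geometric mean $1-\xi^2$. We abbreviate $P=P_\rho$, so that

$$P(\omega)=\frac{\sigma}{\cos^2(\omega/2)+\sigma^2\sin^2(\omega/2)},\qquad \mathcal G(P)=\frac{4\sigma}{(\sigma+1)^2}. \tag{1.5}$$

> **Input:** $A$, $b$, $x_0$, $m$. Set $r_0:=b-Ax_0$.
>
> For $j=0,\dots,m-1$:
> - compute $z_j\approx M^{-1}r_j$ satisfying (1.1);
> - $p_j:=z_j-\sum_{i<j}\dfrac{z_j^TAp_i}{p_i^TAp_i}\,p_i$ and $\alpha_j:=\dfrac{p_j^Tr_j}{p_j^TAp_j}$;
> - $x_{j+1}:=x_j+\alpha_jp_j$ and $r_{j+1}:=r_j-\alpha_jAp_j$.

**Figure 1.** FCG with full orthogonalization.

## 2. Existing convergence results for FCG

The classical CG bound compares the error with a Chebyshev polynomial in $M^{-1}A$ applied to $e_0$. Under (1.1) that vector need not lie in the search space, and the comparison fails.

The usual substitute is local optimality: each step is at least as good as a steepest descent step [1, 5, 9, 10]. By the results of Knyazev and Lashuk [9], this gives

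$$\|e_{j+1}\|_A\le\frac{\kappa'-1}{\kappa'+1}\,\|e_j\|_A,\qquad\kappa'=\kappa\,\frac{1+\mu}{1-\mu}. \tag{2.1}$$

This bound has no square root, even as $\mu\to0$. Golub and Ye [5] refine the local analysis for the method that keeps one previous direction. Notay [10] compares the untruncated method with CG for a fixed preconditioner constructed after the run. As recalled in [7, section 2], the resulting estimates require very small tolerances. Knyazev and Lashuk show that the steepest descent rate is attained if one only bounds the condition number at each step. This corresponds to our case $\kappa=1$.

In optimization, (1.1) is called a relative gradient error. Vasin, Tyurin and Gasnikov [15] recently obtained $O(\sqrt\kappa+\mu^2\kappa)$ steps per digit for a specially designed momentum method when $\mu\le1/3$. Tyurin et al. [13] cover all $\mu<1$. The scale $\kappa^{-1/4}$ is therefore not new. These bounds do not carry over to FCG, because FCG calls the inner solver on different residuals and receives different directions.

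In the opposite direction, Vasin and Gasnikov [14] prove a lower bound for all linear-span methods. In our notation it reads

$$\sigma\ge(\kappa')^{\pi/(2\pi-2\arcsin\mu)}. \tag{2.2}$$

For fixed $\mu$, the bounds (2.1) and (2.2) leave even the exponent of $\kappa$ undetermined for FCG.

Our search for a sharp rate is motivated by the analysis of flexible GMRES by Güttel and Nyman [7]; see also [8]. They abandon the residual polynomial and keep two facts: an inequality supplied by the inner tolerance, and an identity supplied by the optimality of the outer projection. These combine into a scalar recurrence, which is solved by Chebyshev polynomials. A worst case is then built by prescribing the geometry of the inner errors.

Our proof has a similar outline, but must also account for the spectrum of $M^{-1}A$, which couples all steps. The recursion in [7] computes the pivots of the Toeplitz matrix with symbol $1-2\mu\cos\omega$. We work with the pivots of a general Toeplitz matrix and then optimize its symbol. Related ideas are the Gram matrix analysis of subspace methods by Drori and Taylor [3] and the frequency-domain analysis of inexact gradients by Gannot [4].

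## 3. New convergence results

Replace $A$, $r_j$, $z_j$ by $M^{-1/2}AM^{-1/2}/\lambda_{\min}(M^{-1}A)$, $M^{-1/2}r_j$, $M^{1/2}z_j$. This multiplies all $E_j$ by the same constant, so we may assume

$$M=I,\qquad I\preceq A\preceq\kappa I,\qquad\|z_j-r_j\|\le\mu\|r_j\|.$$

The iterate $x_j$ minimizes the $A$-norm of the error over $x_0+\operatorname{span}\{z_0,\dots,z_{j-1}\}$. Hence $r_j\perp z_i$ for $i<j$. Since $z_j^Tr_j\ge(1-\mu)\|r_j\|^2$, there is no breakdown while $r_j\ne0$. If $r_j=0$, we set all later residuals to zero.

### 3.1. A recursive bound on the FCG error

The first lemma contains the identity and the inequality. Nothing else about the algorithm will be used.

**Lemma 3.1.** *For all $i,j\ge0$ and all $v\in\operatorname{span}\{r_{j+1},r_{j+2},\dots\}$,*

$$r_i^TA^{-1}r_j=E_{\max(i,j)},\qquad\|r_j+v\|^2\ge c\,\|r_j\|^2. \tag{3.1}$$

*Proof.* For $i\le j$, the difference $e_i-e_j$ lies in $\operatorname{span}\{z_0,\dots,z_{j-1}\}$. Thus $e_i^Tr_j=e_j^Tr_j=E_j$. Next, $v\perp z_j$ gives $|r_j^Tv|\le\mu\|r_j\|\|v\|$. Therefore

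$$\|r_j+v\|^2\ge(1-\mu^2)\|r_j\|^2+(\|v\|-\mu\|r_j\|)^2.\qquad\square$$

We also need the elementary half of Szegő's theorem [6].

**Lemma 3.2.** *Let $h$ be a positive symbol, and let $p$ be a real polynomial whose leading or constant coefficient is $1$. Then $\langle h\,|p(e^{\mathrm i\omega})|^2\rangle\ge\mathcal G(h)$.*

*Proof.* The left-hand side is at least $\mathcal G(h)\exp\langle\log|p(e^{\mathrm i\omega})|^2\rangle$. The exponent is nonnegative by Jensen's formula. $\square$

Every symbol with geometric mean $1$ now yields a bound through a linear recurrence.

**Proposition 3.3.** *Let $h$ be a positive symbol with $\mathcal G(h)=1$, and let $\psi=\max\{h-c,\ \kappa(h-c)\}$. Then $\hat\psi_0>0$. Define*

$$a_0=1,\qquad\hat\psi_0\,a_j=-2\sum_{i<j}\hat\psi_{j-i}\,a_i\quad(j\ge1). \tag{3.2}$$

*Then $a_m^2E_m\le4E_0$ for all $m\ge1$.*

*Proof.* We have $\hat\psi_0\ge\langle h\rangle-c\ge\mu^2>0$. Put $u_j=a_j$ for $j<m$ and $u_m=a_m/2$, and let

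$$s(\omega)=\sum_{j=0}^mu_je^{\mathrm ij\omega}r_j .$$

We first use the tolerance. Factor the positive definite matrix $[\hat h_{i-l}]_{i,l=0}^m$ as $LDL^T$, with $L$ unit lower triangular and $D=\operatorname{diag}(d_j)$. Row $j$ of $L^{-1}$ holds the coefficients of a monic polynomial $p$ of degree $j$, and $d_j=\langle h|p|^2\rangle$. So $d_j\ge1$ by Lemma 3.2. The inequality in (3.1) gives

$$\langle h\|s\|^2\rangle=\sum_{j=0}^md_j\Big\|\sum_{i=j}^mL_{ij}u_ir_i\Big\|^2\ge c\sum_{j=0}^mu_j^2\|r_j\|^2=c\,\langle\|s\|^2\rangle. \tag{3.3}$$

Next we use the spectrum. Since $\|s\|_{A^{-1}}^2\le\|s\|^2\le\kappa\|s\|_{A^{-1}}^2$, at every $\omega$ we have

$$(h-c)\|s\|^2\le\psi\,\|s\|_{A^{-1}}^2. \tag{3.4}$$

Finally we use optimality. Let $\Delta_j=E_j-E_{j+1}$ for $j<m$ and $\Delta_m=E_m$. The identity in (3.1) gives

$$\langle\psi\|s\|_{A^{-1}}^2\rangle=\sum_{j=0}^m\Delta_jS_j,\qquad S_j=\sum_{i,l\le j}u_iu_l\hat\psi_{i-l}.$$

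Here $S_0=\hat\psi_0$ and

$$S_j-S_{j-1}=u_j\Big(\hat\psi_0u_j+2\sum_{i<j}\hat\psi_{j-i}u_i\Big).$$

By (3.2), this difference is $0$ for $1\le j<m$ and $-\hat\psi_0a_m^2/4$ for $j=m$. Hence

$$\langle\psi\|s\|_{A^{-1}}^2\rangle=\hat\psi_0\big(E_0-\tfrac14a_m^2E_m\big). \tag{3.5}$$

The left-hand side is nonnegative by (3.3) and (3.4). $\square$

### 3.2. An explicit bound on the FCG error

The right choice of $h$ comes from the extremal problem (1.2).

**Lemma 3.4.** *For each $\xi\in[0,1)$ there is a $t\in[1,\kappa]$ such that*

$$g=\max\{P_\xi,\ \min\{t,\kappa P_\xi\}\} \tag{3.6}$$

*has mean $t$. This $g$ attains the maximum in (1.2). Equation (1.3) has a solution, and every solution satisfies $\sigma>\sqrt\kappa$.*

*Proof.* The quantity $\langle g\rangle-t$ is continuous in $t$. It is nonnegative at $t=1$ and nonpositive at $t=\kappa$, so it has a zero.

For this $t$, note that $g=\kappa P_\xi$ where $g<t$, and $g=P_\xi$ where $g>t$. Every competitor $f$ in (1.2) therefore satisfies $(t/g-1)f\le(t/g-1)g=t-g$. Taking means gives $t\langle f/g\rangle\le\langle f\rangle$. Consequently

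$$\frac{\mathcal G(f)}{\mathcal G(g)}\le\langle f/g\rangle\le\frac{\langle f\rangle}{\langle g\rangle},$$

so $g$ is a maximizer.

Multiplication by $P_{\xi'}/P_\xi$ maps the competitors for $\xi$ onto those for $\xi'$. This ratio tends uniformly to $1$ as $\xi'\to\xi$, so $\Phi$ is continuous. Also $\Phi(0)=1$ and $\Phi(\xi)\le\kappa(1-\xi^2)$. Thus (1.3) has a solution.

By (1.5), $1/\sigma\le P\le\sigma$. If $\sigma\le\sqrt\kappa$, the constant $\sigma$ would be a competitor, giving $\Phi(\rho)=1$ in contradiction with (1.3). $\square$

For the rest of this section, $\rho$ is any solution of (1.3), and $g,t$ are given by Lemma 3.4 with $\xi=\rho$. Thus $\mathcal G(g)=ct$. We choose $h=ct/g$, which has geometric mean $1$. Since $g/P=\kappa$ where $h>c$, and $g/P=1$ where $h<c$, we obtain

$$\psi=\frac gP(h-c)=\frac{c\,(t-g)}P=C_0\,(\cos\omega-y)(g-t),\qquad C_0=\frac{2\rho c}{1-\rho^2}. \tag{3.7}$$

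**Lemma 3.5.** *For this choice of $h$, the solution of (3.2) satisfies $|a_m-U_m(y)|\le U_{m-1}(y)$ for all $m\ge1$.*

*Proof.* Let $\gamma_k=\langle(g-t)\cos k\omega\rangle$, so that $\gamma_0=0$ and $\gamma_{-1}=\gamma_1$. The function $g$ is Lipschitz and nonincreasing on $[0,\pi]$. It is not constant, because $c<1$. Integration by parts gives

$$\gamma_k=\frac1\pi\int_0^\pi(-g'(\omega))\,\frac{\sin k\omega}k\,d\omega\qquad(k\ge1), \tag{3.8}$$

and in particular $\gamma_1>0$.

By (3.7), $2\hat\psi_k=C_0(\gamma_{k+1}-2y\gamma_k+\gamma_{k-1})$. Hence $\hat\psi_0=C_0\gamma_1$ and

$$\hat\psi_0+2\sum_{k\ge1}\hat\psi_kw^k=\hat\psi_0\,(1-2yw+w^2)\,\varphi(w),\qquad\varphi(w)=\sum_{k\ge0}\frac{\gamma_{k+1}}{\gamma_1}\,w^k.$$

The recurrence (3.2) is therefore equivalent to

$$\sum_{j\ge0}a_jw^j=\frac1{(1-2yw+w^2)\,\varphi(w)}=\frac1{\varphi(w)}\sum_{j\ge0}U_j(y)\,w^j. \tag{3.9}$$

We claim that $\operatorname{Re}\varphi>1/2$ in the open unit disk. This is a classical property of functions convex in one direction (cf. [12]), and it has a short proof. With $\zeta=\theta e^{\mathrm i\omega}+(1-\theta)e^{-\mathrm i\omega}$,

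$$\frac{\sin(k+1)\omega}{k+1}=\sin\omega\int_0^1\zeta^k\,d\theta .$$

By (3.8), $\varphi(w)$ is thus an average of the functions $1/(1-\zeta w)$ with $|\zeta|\le1$. The averaging is over the probability measure $-g'(\omega)\sin\omega\,d\omega\,d\theta/(\pi\gamma_1)$. Each of these functions has real part greater than $1/2$, which proves the claim.

It follows that $|1-1/\varphi|<1$. Since $\varphi(0)=1$, the Schwarz lemma gives $1/\varphi(w)=1-w\chi(w)$, with $\chi(w)=\sum_k\chi_kw^k$ bounded by $1$ in the disk. By (3.9),

$$U_m(y)-a_m=\sum_{k=0}^{m-1}\chi_k\,U_{m-1-k}(y). \tag{3.10}$$

To bound this sum, consider the Fejér-type kernel

$$K_m(\omega)=\sum_{|k|<m}U_{m-1-|k|}(y)\,e^{\mathrm ik\omega}=\frac{T_m(y)-\cos m\omega}{y-\cos\omega},$$

where $T_m$ is the Chebyshev polynomial of the first kind. The second equality follows on multiplying by $y-\cos\omega$ and using the three-term recurrence. Since $y>1$, the kernel is positive. The right-hand side of (3.10) is the limit of $\langle\chi(\ell e^{\mathrm i\omega})K_m\rangle$ as $\ell\uparrow1$. Its modulus is therefore at most $\langle K_m\rangle=U_{m-1}(y)$. $\square$

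We can now prove the main bound.

**Theorem 3.6.** *Under (1.1), for all $m\ge1$,*

$$\frac{\|e_m\|_A}{\|e_0\|_A}\le\frac2{U_m(y)-U_{m-1}(y)}=\frac{2(1+\rho)\,\rho^m}{1+\rho^{2m+1}}\le4\rho^m .$$

*Proof.* Since $U_m(y)=(\rho^{-m}-\rho^{m+2})/(1-\rho^2)$, Lemma 3.5 gives

$$\frac{\rho^{-m}+\rho^{m+1}}{1+\rho}=U_m(y)-U_{m-1}(y)\le a_m\le U_m(y)+U_{m-1}(y)\le\frac{\rho^{-m}}{1-\rho}. \tag{3.11}$$

Now apply Proposition 3.3. $\square$

The proof uses only (3.1). It therefore applies from any starting index. It also applies to Galerkin approximations from any nested spaces $x_0+V_j$ with $z_j\in V_{j+1}$.

### 3.3. Dependence on the tolerance

The next result gives elementary bounds on the solution of (1.3).

**Proposition 3.7.** *With $\tau=\mu^2/(1-\mu^2)$,*

$$\frac{(\sigma-\sqrt\kappa)^2}{\sigma}\ge(1+\sqrt\kappa)^2\,\tau\qquad\text{and}\qquad\sqrt\kappa+\kappa\tau\le\sigma\le4\sqrt\kappa+8\kappa\tau. \tag{3.12}$$

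*In particular, $\|e_m\|_A\le\varepsilon\|e_0\|_A$ as soon as $m\ge(2\sqrt\kappa+4\kappa\tau)\log(4/\varepsilon)$.*

*Proof.* Let $\lambda(\omega)=\frac12\big(\kappa+1-(\kappa-1)\cos\omega\big)$. This symbol takes values in $[1,\kappa]$ and has geometric mean $(1+\sqrt\kappa)^2/4$. So $\lambda P$ is a competitor in (1.2), and its mean is $(\sigma+\kappa)/(\sigma+1)$. By (1.5),

$$1+\tau=\frac1{\Phi(\rho)}\le\frac{\langle\lambda P\rangle}{\mathcal G(\lambda P)}=1+\frac{(\sigma-\sqrt\kappa)^2}{\sigma(1+\sqrt\kappa)^2}. \tag{3.13}$$

This is the first inequality. It implies the lower bound on $\sigma$, because $0<\sigma-\sqrt\kappa<\sigma$.

For the upper bound we may assume $\sigma>2$. Let $Q$ be the Poisson kernel (1.5) with $\sigma/2$ in place of $\sigma$, and put $f=Q/(2P)$. Then $0<f\le1$ and

$$\mathcal G(f)=\frac{(\sigma+1)^2}{(\sigma+2)^2}\ge1-\frac2\sigma .$$

Since $g\ge P$,

$$\langle g\rangle\ge\langle fg\rangle+\langle(1-f)P\rangle\ge\Big(1-\frac2\sigma\Big)\mathcal G(g)+\frac12 .$$

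Divide by $\mathcal G(g)$ and use $\mathcal G(g)\le\kappa\,\mathcal G(P)\le4\kappa/\sigma$. This gives $\tau\ge\sigma/(8\kappa)-2/\sigma$. Hence $\sigma(\sigma-8\kappa\tau)\le16\kappa$, which yields the upper bound.

The iteration count follows from Theorem 3.6 and $\rho\le e^{-2/\sigma}$. $\square$

At the border between the two regimes, the rate has an explicit limit.

**Proposition 3.8.** *Let $\kappa\to\infty$ and $\mu^2\sqrt\kappa\to\beta\in[0,\infty)$. Then $\sigma/\sqrt\kappa$ tends to the unique $s\ge1$ with*

$$\beta=B(s):=\frac2{\pi s}\Big((s^2+2)\arccos\frac1s-3\sqrt{s^2-1}\Big). \tag{3.14}$$

*Proof.* By (3.12), $\sigma/\sqrt\kappa$ is bounded. Pass to a subsequence on which it converges to some $s\ge1$. With $\eta(v)=v-1-\log v$, we have $-\log c=\langle\eta(g/t)\rangle$.

Write $t=(1+\delta)\kappa/\sigma$. Then $\delta>0$, since otherwise $g\ge t$ everywhere and $g$ would be constant. Also

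$$\langle(t-g)_+\rangle=\langle(g-t)_+\rangle\le\langle P\rangle=1.$$

As $P\le1/(\sigma\sin^2(\omega/2))$, this implies

$$\big\langle\big(1+\delta-\sin^{-2}(\omega/2)\big)_+\big\rangle\le\sigma/\kappa\to0.$$

Hence $\delta\to0$.

Where $g<t$, we have $g/t\ge1/(1+\delta)$, and so $\eta(g/t)\le\delta(1-g/t)$. This region contributes at most $\delta/t=o(\kappa^{-1/2})$ to $-\log c$.

Where $g>t$, we have $g=P$. Substitute $\omega=2v/\sigma$. By (1.5), the region stays bounded in $v$, and $P/t\to s^2/(1+v^2)$ uniformly on bounded sets. Therefore

$$\beta=\lim\sqrt\kappa\,(-\log c)=\frac2{\pi s}\int_0^{\sqrt{s^2-1}}\eta\Big(\frac{s^2}{1+v^2}\Big)\,dv=B(s).$$

After the substitution $v=su$, both the integrand and the range of integration increase with $s$. So $B$ is strictly increasing, and all subsequences have the same limit. $\square$

### 3.4. Isolated eigenvalues

With exact solves, a few eigenvalues outside $[1,\kappa]$ do not affect the rate of CG. This remains true for FCG at every tolerance.

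**Theorem 3.9.** *Suppose that the spectrum of $M^{-1}A$ lies in $[1/\Lambda,\Lambda]$, and that at most $k$ eigenvalues, counted with multiplicity, lie outside $[1,\kappa]$. Then*

$$\|e_m\|_A\le C\,\rho(\kappa,\mu)^m\,\|e_0\|_A\qquad\text{for all }m,$$

*where $C$ depends only on $\kappa$, $\mu$, $k$ and $\Lambda$.*

*Proof.* Take $M=I$ and assume $E_m>0$. Let $\Pi$ be the spectral projector for the exceptional eigenvalues, and put $\delta_j=\|\Pi e_j\|_A^2/E_j$.

We first bound $\sum_j\delta_j$. Let $q=\rho(\Lambda^2,\mu)$. By (3.1) and Theorem 3.6 started at index $i$, the $A$-inner product of the unit vectors $e_i/\sqrt{E_i}$ and $e_j/\sqrt{E_j}$ is

$$\sqrt{E_j/E_i}\le4q^{j-i}\qquad(i\le j).$$

Their Gram matrix thus has norm at most $8/(1-q)$. Summing over an $A$-orthonormal basis of the range of $\Pi$ gives

$$\sum_{j\le m}\delta_j\le\frac{8k}{1-q}. \tag{3.15}$$

Now repeat the proof of Proposition 3.3 with the symbols $h,\psi$ of section 3.2 and with $n\le m$ steps. Relations (3.3) and (3.5) do not involve the spectrum. Inequality (3.4) holds after adding $K\|\Pi s\|_{A^{-1}}^2$ to its right-hand side, where $K=\max_\omega(\Lambda|h-c|+|\psi|)$. Hence

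$$a_n^2E_n\le4E_0+\frac{4K}{\hat\psi_0}\sum_{j\le n}\delta_j\,a_j^2E_j .$$

Put $F_j=\rho^{-2j}E_j$ and $C_1=16K/(\hat\psi_0(1-\rho)^2)$. Using (3.11), and $F_n\le\rho^{-2}F_{n-1}$ for the term $j=n$, we obtain

$$F_n\le16E_0+C_1\sum_{j<n}(\delta_j+\rho^{-2}\delta_{j+1})\,F_j .$$

The discrete Gronwall inequality and (3.15) give

$$F_m\le16E_0\exp\Big(\frac{8kC_1(1+\rho^{-2})}{1-q}\Big).\qquad\square$$

## 4. Sharpness results

The rate $\rho$ is attained at every step. This holds even if each inner solve is required to be an SPD matrix close to $M^{-1}$.

**Theorem 4.1 (Sharpness of the FCG rate).** *Let $\rho$ solve (1.3), let $1\le m<N$, and let $M\in\mathbb R^{N\times N}$ be SPD. There exist an SPD matrix $A$ with the spectrum of $M^{-1}A$ in $[1,\kappa]$, a vector $b\neq0$, and SPD matrices $M_j$ with*

$$(1-\mu)M^{-1}\preceq M_j^{-1}\preceq(1+\mu)M^{-1},$$

*such that FCG with $x_0=0$ and $z_j=M_j^{-1}r_j$ satisfies (1.1) and*

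$$\|e_j\|_A=\rho^j\,\|e_0\|_A\qquad(0\le j\le m).$$

*Proof.* By the change of variables in section 3, we may take $M=I$. We may also take $N=m+1$, since larger systems are obtained by appending an identity block to $A$ and zeros to $b$.

Let $g$ be a symbol with $P\le g\le\kappa P$ and $\mathcal G(g)\ge c\langle g\rangle$. For $0\le i,l\le m$, define

$$G_{il}=\rho^{i+l}\,\hat g_{i-l},\qquad H_{il}=\rho^{i+l}\,\hat P_{i-l}=\rho^{2\max(i,l)}.$$

The inequalities between the symbols give $0\prec H\preceq G\preceq\kappa H$. Let $r_0,\dots,r_m$ be the columns of $G^{1/2}$, and set

$$A=G^{1/2}H^{-1}G^{1/2},\qquad b=r_0.$$

Then $I\preceq A\preceq\kappa I$, and

$$r_i^Tr_l=G_{il},\qquad r_i^TA^{-1}r_l=H_{il}.$$

Let $z_j$ be the component of $r_j$ orthogonal to $\operatorname{span}\{r_{j+1},\dots,r_m\}$. We can write $z_j=\sum_{k=0}^{m-j}\pi_k\rho^{-k}r_{j+k}$ with $\pi_0=1$. By Lemma 3.2,

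$$\|z_j\|^2=\rho^{2j}\Big\langle g\,\Big|\sum_k\pi_ke^{\mathrm ik\omega}\Big|^2\Big\rangle\ge\rho^{2j}\,\mathcal G(g)\ge c\,\|r_j\|^2.$$

Hence $\|z_j-r_j\|^2=\|r_j\|^2-\|z_j\|^2\le\mu^2\|r_j\|^2$, which is (1.1).

The $z_j$ are nonzero and mutually orthogonal. So $z_0,\dots,z_{j-1}$ form a basis of $\operatorname{span}\{r_j,\dots,r_m\}^\perp$. Put $x_j=A^{-1}(r_0-r_j)$. For $l\ge j$,

$$r_l^Tx_j=H_{l0}-H_{lj}=0.$$

Thus $x_j\in\operatorname{span}\{z_0,\dots,z_{j-1}\}$, and its residual $r_j$ is orthogonal to that space. By induction, $x_j$ is the $j$-th FCG iterate. Its error satisfies $\|e_j\|_A^2=H_{jj}=\rho^{2j}$.

It remains to realize $z_j$ by a matrix, which we do as in [9]. Let $\mu_j=\|z_j-r_j\|/\|r_j\|\le\mu$. Choose $Q_j$ to be a Householder reflection or the identity, with $\mu_jQ_jr_j=z_j-r_j$. Then $M_j^{-1}=I+\mu_jQ_j$ has the required properties. $\square$

**Corollary 4.2.** *Equation (1.3) has exactly one solution. The supremum $W_m$ of $\|e_m\|_A/\|e_0\|_A$, over all problems with condition number at most $\kappa$ and all inner solvers satisfying (1.1), obeys*

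$$\rho^m\le W_m\le4\rho^m\qquad(m\ge1).$$

*Proof.* Theorems 3.6 and 4.1 give these bounds for every solution of (1.3). Hence every solution equals $\lim_m W_m^{1/m}$. $\square$

The same rate governs adaptive Galerkin methods with bulk chasing [2]. There one solves on growing sets of coordinates, and each new set carries at least the fraction $\vartheta\in(0,1)$ of the norm of the current residual. The classical contraction factor is $\sqrt{1-\vartheta^2/\kappa}$.

**Corollary 4.3 (Bulk chasing).** *For SPD matrices with condition number at most $\kappa$, the worst-case relative error of bulk chasing after $m$ steps lies between $\rho^m$ and $4\rho^m$, where $\rho=\rho(\kappa,\sqrt{1-\vartheta^2})$.*

*Proof.* For the upper bound, take $z_j$ to be the restriction of $r_j$ to the new coordinate set, and use the remark after Theorem 3.6. For the lower bound, write the example of Theorem 4.1 in the orthonormal basis $z_j/\|z_j\|$. Step $j$ then adds one coordinate, which carries at least the fraction $\vartheta$ of $\|r_j\|$. $\square$

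## 5. Illustrations

The numbers below and in Table 1 come from the closed formulas above. We report no floating-point experiments.

### 5.1. A slow problem with rational Gram matrices

The construction in Theorem 4.1 works for any rate and any competitor in (1.2) whose ratio of means is at least $c$. Take $\kappa=4$, the rate $1/2$, and the competitor from Proposition 3.7, which is $g=\frac58P_{1/2}+\frac98$. Then $\langle g\rangle=7/4$ and $\mathcal G(g)=27/16$, and

$$H=\big[4^{-\max(i,l)}\big],\qquad G=\tfrac58H+\tfrac98\operatorname{diag}(4^{-j}).$$

With $\mu=1/\sqrt{28}\approx0.19$, FCG exactly halves the error at each step. Exact preconditioning would guarantee the rate $1/3$.

### 5.2. An ill-conditioned problem

Let $\kappa=10^4$ and $\mu=0.1$. The earlier bounds (2.1) and (2.2) place $\sigma$ between $129$ and $12{,}223$. The elementary estimates (3.12) narrow this to $265<\sigma<1209$, and the limit formula (3.14) gives the approximation $\sigma\approx291$. Exact preconditioning corresponds to $\sigma=100$.

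## 6. Conclusions

The worst-case rate of untruncated FCG is the solution of (1.3), for every condition number and every tolerance below one. Unlike the bound for flexible GMRES in [7], it never stagnates, and it is unaffected by a fixed number of isolated eigenvalues.

The result also guides the choice of the inner tolerance. For large $\kappa$, taking $\mu\approx0.3\,\kappa^{-1/4}$ costs about 50% more outer iterations in the worst case than exact preconditioning. Tightening $\mu$ much further gains little. FCG achieves this without being given $\kappa$ or $\mu$.

Our analysis assumes exact arithmetic and full orthogonalization. It does not cover truncated recurrences, and we do not claim that FCG is the fastest method under (1.1). For finite $m$ we have determined the worst case only to within a factor $4$.

## References

[1] O. Axelsson and P. S. Vassilevski, *A black box generalized conjugate gradient solver with inner iterations and variable-step preconditioning*, SIAM J. Matrix Anal. Appl., 12 (1991), pp. 625–644.

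[2] A. Cohen, W. Dahmen, and R. DeVore, *Adaptive wavelet methods for elliptic operator equations: convergence rates*, Math. Comp., 70 (2001), pp. 27–75.

[3] Y. Drori and A. B. Taylor, *Efficient first-order methods for convex minimization: a constructive approach*, Math. Program., 184 (2020), pp. 183–220.

[4] O. Gannot, *A frequency-domain analysis of inexact gradient methods*, Math. Program., 194 (2022), pp. 975–1016.

[5] G. H. Golub and Q. Ye, *Inexact preconditioned conjugate gradient method with inner-outer iteration*, SIAM J. Sci. Comput., 21 (1999), pp. 1305–1320.

[6] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*, University of California Press, 1958.

[7] S. Güttel and L. Nyman, *Flexible GMRES converges in two phases*, arXiv:2604.27971, 2026.

[8] S. Güttel and L. Nyman, *An Elman-type bound for flexible GMRES*, arXiv:2612.06045, 2026.

[9] A. V. Knyazev and I. Lashuk, *Steepest descent and conjugate gradient methods with variable preconditioning*, SIAM J. Matrix Anal. Appl., 29 (2008), pp. 1267–1280.

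[10] Y. Notay, *Flexible conjugate gradients*, SIAM J. Sci. Comput., 22 (2000), pp. 1444–1460.

[11] Y. Notay and P. S. Vassilevski, *Recursive Krylov-based multigrid cycles*, Numer. Linear Algebra Appl., 15 (2008), pp. 473–487.

[12] M. S. Robertson, *On the theory of univalent functions*, Ann. of Math., 37 (1936), pp. 374–408.

[13] A. Tyurin, Q. Pham, V. Khrulkov, and I. Oseledets, *LongTails: Automated research in optimization*, arXiv:2611.13872, 2026.

[14] A. Vasin and A. Gasnikov, *Applying potential theory to lower bounds for gradient methods with a relative error oracle*, arXiv:2611.38643, 2026.

[15] A. Vasin, A. Tyurin, and A. Gasnikov, *Adaptive first-order methods with composite gradient error*, arXiv:2610.24863, 2026.
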